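\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Monotonicity and concavity of Ball's sinc integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the integral of $|\sin(t)/t|^p$ over the positive half-line,
multiplied by $\sqrt p$. This function of $p$ controls the volume of the
central sections of the hypercube. David Borwein, Jonathan Borwein, and Isaac
Leonard conjectured in 2010 that it is increasing beyond its global minimum
and concave beyond an inflection point. This is proven here: over the whole
interval $(1,+\infty)$, the first and the second derivative each vanish
exactly once. The proof writes the second derivative in terms of the Laplace
transform of a function with a single change of sign. As an application, in
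every even dimension at least $8$, the largest central sections of the
hypercube whose unit normal has no coordinate above $1/\sqrt3$ in absolute
value are those orthogonal to a diagonal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.1}

For a real number $p$ greater than $1$, denote
$$
I(p)=\sqrt p\int_0^{+\infty}\left|\frac{\sin t}{t}\right|^pdt.
$$
This quantity tends to infinity when $p$ goes to $1$ and, by Laplace's method,
to $\sqrt{3\pi/2}$ when $p$ goes to infinity. Keith Ball \cite{Ball} proved
that $I(p)\leq I(2)$ when $p\geq2$. That inequality is the analytic core of
his theorem that no hyperplane section of a unit hypercube has volume greater
than $\sqrt2$. Fedor Nazarov and Anatoliy Podkorytov \cite{NP} later gave
another proof of it, by comparing the distribution function of $|\sin(t)/t|$
with that of a Gaussian.

The behavior of $I$ between its two limits has been studied several times
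since. David Borwein, Jonathan Borwein, and Isaac Leonard \cite{BBL}
investigated its asymptotics and made the following conjecture on the basis of
numerical experiments: \emph{$I$ is increasing beyond a global minimum,
located near $3.36$, and concave beyond an inflection point, located near
$4.469$.} An asymptotically sharp form of Ball's inequality was obtained by
Ron Kerman, Rastislav Ol'hava, and Susanna Spektor \cite{KOS}. Hermann K\"onig
and Alexander Koldobsky \cite{KK} showed that $I(p)\leq\sqrt{3\pi/2}$ when
$p\geq9/4$, and that $I$ is decreasing and convex on a short interval around
$2$. When $p$ is restricted to the integers and the absolute value is removed,
the resulting sequence is increasing from $p=3$ on, by a theorem of Ferenc
Bartha, Ferenc Fodor, and Bernardo Gonz\'alez Merino \cite{BFG}.

The main result of this article determines the signs of $I'$ and $I''$ for all
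real exponents, and thereby proves the conjecture.

\begin{thm}\label{thm.1}
There exist two numbers $p_1$ and $p_2$, with $2<p_1<4$ and $p_1<p_2<8$, such
that
\begin{enumerate}
\item[(i)] $I'$ is negative on $(1,p_1)$ and positive on $(p_1,+\infty)$,
\item[(ii)] $I''$ is positive on $(1,p_2)$ and negative on $(p_2,+\infty)$.
\end{enumerate}
\end{thm}

Thus $p_1$ is the only critical point of $I$ and $p_2$ is its only inflection
point. The decimal values quoted above are the numerical approximations from
\cite{BBL}; they are neither used nor certified here. Since
$I(2)=\pi/\sqrt2$ is greater than $\sqrt{3\pi/2}$, assertion (i) contains
Ball's inequality.

The concavity of $I$ also makes it possible to keep track of the dimension in
Ball's argument. For a unit vector $a$ of $\mathbb R^n$, let $V(a)$ be the
$(n-1)$-dimensional volume of $[-1/2,1/2]^n\cap a^\perp$. Lionel Pournin
\cite{Pournin} proved that, when $n\geq4$, this volume has a strict local
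maximum at the directions of the diagonals of the hypercube. In even dimension
at least $8$, the second result provides a large explicit region in which that
maximum is global.

\begin{thm}\label{thm.2}
If $n\geq8$ and $a$ is a unit vector of $\mathbb R^n$ whose coordinates are
all at most $1/\sqrt3$ in absolute value, then
$$
V(a)\leq\frac2\pi I(n).
$$
When $n$ is even, equality holds if and only if $|a_i|=1/\sqrt n$ for every
$i$.
\end{thm}

Theorem \ref{thm.1} reflects a competition between the central arch of the
graph of $|\sin(t)/t|$, whose contribution to $I$ is concave, and the other
arches, whose contribution is convex. The two are compared level by level.
Working with level sets, and estimating the slope at each of their points, is
an idea from \cite{NP}. The last step is the simplest case of Laguerre's rule
of signs for Laplace transforms (see \cite[Part V]{PS}). The new ingredient is
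a function attached to the second derivative of $I$, which replaces the
comparison with a Gaussian and changes sign exactly at the height of the
second arch.

That function is introduced in Section \ref{sec.2}. Its sign is determined in
Section \ref{sec.3} at the levels that only meet the central arch, and in
Section \ref{sec.4} at the other levels. Theorem \ref{thm.1} is proven in
Section \ref{sec.5} and Theorem \ref{thm.2} in Section \ref{sec.6}. All the
numerical inequalities involved can be checked by hand.

\section{The second derivative as a Laplace transform}\label{sec.2}

For every positive $t$ that is not a multiple of $\pi$, denote
$$
\varphi(t)=-\log\left|\frac{\sin t}{t}\right|.
$$
This function is positive, it satisfies $\varphi(t)\geq\log t$, and
$$
\varphi'(t)=\frac1t-\cot t,\qquad
\varphi''(t)=\frac1{\sin^2t}-\frac1{t^2}>0.
$$
Eliminating $\cot t$ from these two expressions gives
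\begin{equation}\label{eq.riccati}
\varphi''(t)=\left(1-\frac{\varphi'(t)}t\right)^2
+\left(1-\frac1{t^2}\right)\varphi'(t)^2.
\end{equation}

On $(0,\pi)$, Euler's product for the sine yields
\begin{equation}\label{eq.series}
\varphi(t)=\sum_{k=1}^{+\infty}c_kt^{2k},\qquad
c_k=\frac{\zeta(2k)}{k\pi^{2k}}>0,
\end{equation}
and $\varphi$ increases from $0$ to $+\infty$. For every positive $s$, let
$r_0(s)$ be the solution of $\varphi(t)=s$ in that interval.

Now let $j$ be a positive integer. On $(j\pi,(j+1)\pi)$, the function
$\varphi$ is strictly convex and tends to $+\infty$ at both ends. It reaches
its minimum $s_j$ at a unique point $t_j$. When $s>s_j$, the equation
$\varphi(t)=s$ has two solutions $l_j(s)<r_j(s)$ in that interval. They are
differentiable functions of $s$, the first decreasing and the second
increasing. As $\varphi'$ is positive at $(j+1/2)\pi$, the point $t_j$ is less
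than $(j+1/2)\pi$ and
\begin{equation}\label{eq.sj}
\log(j\pi)<s_j<\log\bigl((j+\tfrac12)\pi\bigr).
\end{equation}
In particular, the numbers $s_j$ increase to infinity. As $\varphi'(5\pi/4)$
is negative, one also has
\begin{equation}\label{eq.s1}
s_1\geq\log t_1>\log\frac{5\pi}4>\frac43.
\end{equation}

For every positive $s$ distinct from all the $s_j$, denote
$$
K(s)=s^2\sum_{t:\,\varphi(t)=s}\frac1{|\varphi'(t)|}
-\frac14\int_{\{\varphi<s\}}\bigl(s+3\varphi(t)\bigr)dt.
$$

\begin{lem}\label{lem.laplace}
The function $I$ is infinitely differentiable on $(1,+\infty)$ and
$$
I''(p)=\sqrt p\int_0^{+\infty}e^{-ps}K(s)ds,
$$
where the integral converges absolutely.
\end{lem}
\begin{proof}
If $1<q<q'\leq p$, then $\varphi^ke^{-p\varphi}\leq Ce^{-q\varphi}$, where $C$
only depends on $k$ and on $q'-q$. As $e^{-q\varphi}$ is integrable, one can
differentiate under the integral any number of times. In particular,
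\begin{equation}\label{eq.second}
\frac{I''(p)}{\sqrt p}=\int_0^{+\infty}\varphi^2e^{-p\varphi}dt
-\int_0^{+\infty}\left(\frac\varphi p+\frac1{4p^2}\right)e^{-p\varphi}dt,
\end{equation}
and both integrals are finite. The change of variables $s=\varphi(t)$, made on
each interval where $\varphi$ is monotone, turns the first one into
$$
\int_0^{+\infty}e^{-ps}s^2\sum_{t:\,\varphi(t)=s}\frac1{|\varphi'(t)|}\,ds.
$$
Moreover, for every real number $x$,
$$
\left(\frac xp+\frac1{4p^2}\right)e^{-px}
=\frac14\int_x^{+\infty}(s+3x)e^{-ps}ds.
$$
Taking $x=\varphi(t)$ and using Tonelli's theorem shows that the second
integral in (\ref{eq.second}) is equal to
$$
\frac14\int_0^{+\infty}e^{-ps}\int_{\{\varphi<s\}}\bigl(s+3\varphi(t)\bigr)dt\,ds.
$$
Both new integrands are non-negative and have finite integrals, and their
difference is $e^{-ps}K(s)$.
\end{proof}

\section{The levels that only meet the central arch}\label{sec.3}

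The contribution of the central arch can be bounded on both sides using only
the positivity of the coefficients in (\ref{eq.series}).

\begin{prop}\label{prop.central}
If $s$ is positive and $r=r_0(s)$, then
$$
\frac{s^2}{\varphi'(r)}<\frac14\int_0^r\bigl(s+3\varphi(t)\bigr)dt\leq\frac{rs}2.
$$
\end{prop}
\begin{proof}
By (\ref{eq.series}), the numbers $w_k=c_kr^{2k}/s$ are positive and sum to
$1$. Denote
$$
\kappa=\frac{r\varphi'(r)}s=\sum_{k=1}^{+\infty}2kw_k,
$$
so that $\kappa>2$. Integrating the series term by term gives
$$
\frac1{rs}\int_0^r\varphi(t)dt=\sum_{k=1}^{+\infty}\frac{w_k}{2k+1}.
$$
This sum is at most $1/3$, which proves the second inequality. By Jensen's
inequality, it is also at least $1/(\kappa+1)$. Therefore,
\begin{align*}
\frac1{rs}\left[\frac14\int_0^r\bigl(s+3\varphi(t)\bigr)dt
-\frac{s^2}{\varphi'(r)}\right]
&\geq\frac14+\frac3{4(\kappa+1)}-\frac1\kappa\\
&=\frac{\kappa^2-4}{4\kappa(\kappa+1)},
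\end{align*}
and the right-hand side is positive.
\end{proof}

\begin{lem}\label{lem.negative}
If $0<s<s_1$, then $K(s)$ is negative.
\end{lem}
\begin{proof}
For such an $s$, the set $\{\varphi<s\}$ is the interval $(0,r_0(s))$, and
$r_0(s)$ is the only solution of $\varphi(t)=s$. The claim is then the first
inequality of Proposition \ref{prop.central}.
\end{proof}

\section{The levels that meet several arches}\label{sec.4}

Throughout this section, $m$ is a positive integer. When $s>s_m$, denote
$$
A_m(s)=\sum_{j=0}^m\frac1{|\varphi'(r_j(s))|}
+\sum_{j=1}^m\frac1{|\varphi'(l_j(s))|}
$$
and
$$
\Psi_m(s)=sA_m(s)-\frac{r_0(s)}2-\sum_{j=1}^m\bigl(r_j(s)-l_j(s)\bigr).
$$
These functions only involve the first $m+1$ arches, and they remain defined
beyond $s_{m+1}$. The next proposition reduces the positivity of $K$ on
$(s_m,s_{m+1})$ to a single inequality.

\begin{prop}\label{prop.reduction}
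If $s_m<s<s_{m+1}$, then $K(s)\geq s\Psi_m(\log N)$, where $N=(m+3/2)\pi$.
\end{prop}
\begin{proof}
For such an $s$, the set $\{\varphi<s\}$ is the union of $(0,r_0(s))$ with the
intervals $(l_j(s),r_j(s))$ where $1\leq j\leq m$. Use the second inequality
of Proposition \ref{prop.central} on the first interval, and the bound
$(s+3\varphi)/4\leq s$ on the others. This gives $K(s)\geq s\Psi_m(s)$.

According to (\ref{eq.sj}), $s_{m+1}$ is less than $\log N$. It therefore
suffices to show that $\Psi_m$ is decreasing on $(s_m,+\infty)$. The functions
$r_0$ and $r_j-l_j$ are increasing. Let $t(s)$ be any of the functions $r_j$
or $l_j$ that appear in $A_m$. By (\ref{eq.s1}), $s$ is greater than $4/3$.
Since $\varphi(2)<1$, it follows that $t(s)>2$. As $t'(s)=1/\varphi'(t(s))$,
identity (\ref{eq.riccati}) yields
$$
\frac d{ds}\log\frac s{|\varphi'(t(s))|}
=\frac1s-\frac{\varphi''(t(s))}{\varphi'(t(s))^2}
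\leq\frac1s-1+\frac1{t(s)^2}<0.
$$
Hence $sA_m(s)$ is decreasing, and so is $\Psi_m$.
\end{proof}

\begin{prop}\label{prop.endpoint}
If $N=(m+3/2)\pi$, then $\Psi_m(\log N)$ is positive.
\end{prop}
\begin{proof}
All the functions of $s$ are evaluated at $\log N$ in this proof. Write
$$
l_j=j\pi+\alpha_j\quad(1\leq j\leq m),\qquad
r_{j-1}=j\pi-\beta_j\quad(1\leq j\leq m+1).
$$
The numbers $\alpha_j$ and $\beta_j$ belong to $(0,\pi)$, and $\beta_1<\pi/2$
because $r_0>2$. With this notation,
\begin{equation}\label{eq.psi}
\Psi_m=A_m\log N+B_m-\left(m+\frac12\right)\pi,
\end{equation}
where
$$
B_m=\frac{\beta_1}2+\sum_{j=1}^m(\alpha_j+\beta_{j+1}).
$$

The equation $\varphi(t)=\log N$ can be rewritten as $N|\sin t|=t$. Thus
$N\sin\alpha_j=j\pi+\alpha_j$ and $N\sin\beta_j=j\pi-\beta_j$. As
$\sin x\leq x$ for positive $x$,
\begin{equation}\label{eq.angles}
\alpha_j\geq\frac{j\pi}{N-1},\qquad\beta_j\geq\frac{j\pi}{N+1}.
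\end{equation}
The derivative of $\varphi$ is negative at $l_j$ and positive at $r_{j-1}$.
Since $\cot x\leq1/x$ on $(0,\pi)$,
\begin{align*}
|\varphi'(l_j)|&=\cot\alpha_j-\frac1{j\pi+\alpha_j}
\leq\frac{j\pi}{\alpha_j(j\pi+\alpha_j)},\\
|\varphi'(r_{j-1})|&=\cot\beta_j+\frac1{j\pi-\beta_j}
\leq\frac{j\pi}{\beta_j(j\pi-\beta_j)}.
\end{align*}
The function $x(j\pi-x)$ is increasing on $(0,j\pi/2)$, an interval that
contains $\beta_j$. It then follows from (\ref{eq.angles}) that
\begin{equation}\label{eq.slopes}
\frac1{|\varphi'(l_j)|}\geq\frac{j\pi N}{(N-1)^2},\qquad
\frac1{|\varphi'(r_{j-1})|}\geq\frac{j\pi N}{(N+1)^2}.
\end{equation}

First assume that $m\geq2$. By the convexity of $1/x$ and $1/x^2$, the two
lower bounds in (\ref{eq.angles}) sum to at least $2j\pi/N$, and so do the two
lower bounds in (\ref{eq.slopes}). Use this when $1\leq j\leq m$. When
$j=m+1$, use instead
$$
\frac1{N+1}\geq\frac1N\left(1-\frac1N\right),\qquad
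\frac N{(N+1)^2}\geq\frac1N\left(1-\frac2N\right),
$$
along with $(m+1)\pi<N$. Taking into account that $\beta_1$ has coefficient
$1/2$ in $B_m$, one obtains
$$
A_m\geq\frac{(m+1)^2\pi}N-\frac2N,\qquad
B_m\geq\frac{(m+1)^2\pi}N-\frac1N-\frac\pi{2N}.
$$
Now
$$
\frac{(m+1)^2\pi}N=m+\frac12+\frac\pi{4N}
$$
and $N\geq7\pi/2>10.99$. Hence $A_m>m+0.38$, $B_m>m+0.33$, and
$\log N>2.39$. By (\ref{eq.psi}),
$$
\Psi_m>0.24\,m-0.34>0.
$$

Now assume that $m=1$, so that $N=5\pi/2$ and $\log N>2.06$. According to
(\ref{eq.angles}), $\alpha_1>0.45$ and $\beta_1>0.35$. In addition,
$$
N\sin(0.75)<0.69\,N<2\pi-0.75.
$$
This means that $\varphi(2\pi-0.75)>\log N$. As $2\pi-0.75$ is greater than
$t_1$, it follows that $\beta_2>0.75$. By the convexity of $\varphi$ and the
inequality $\cot x\leq1/x-x/3$ on $(0,\pi)$,
\begin{align*}
|\varphi'(r_0)|&<\cot(0.35)+\frac1{\pi-0.35}<3.1,\\
|\varphi'(l_1)|&<\cot(0.45)-\frac1{\pi+0.45}<1.8,\\
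|\varphi'(r_1)|&<\cot(0.75)+\frac1{2\pi-0.75}<1.27.
\end{align*}
Therefore $A_1>1.66$ and $B_1>1.375$, and (\ref{eq.psi}) gives
$$
\Psi_1>1.66\times2.06+1.375-\frac{3\pi}2>0.08,
$$
which completes the proof.
\end{proof}

Propositions \ref{prop.reduction} and \ref{prop.endpoint} hold for every
positive integer $m$. Together, they prove the following.

\begin{lem}\label{lem.positive}
If $s$ is greater than $s_1$ and distinct from all the $s_j$, then $K(s)$ is
positive.
\end{lem}

\section{The minimum and the inflection point}\label{sec.5}

A few values of $I$ are needed in order to locate $p_1$ and $p_2$. Recall the
classical formula (see for instance \cite{Polya})
$$
\int_0^{+\infty}\left(\frac{\sin t}t\right)^ndt
=\frac\pi{2^n(n-1)!}\sum_{i=0}^{\lfloor n/2\rfloor}(-1)^i\binom ni(n-2i)^{n-1},
$$
valid for every integer $n\geq2$. When $n$ is $2$, $3$, $4$, $6$, and $8$, it
gives $\pi/2$, $3\pi/8$, $\pi/3$, $11\pi/40$, and $151\pi/630$, respectively.
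Hence,
\begin{equation}\label{eq.values}
\begin{aligned}
I(2)&=2.2214\ldots,&\qquad I(4)&=2.0943\ldots,\\
I(6)&=2.1162\ldots,& I(8)&=2.1297\ldots
\end{aligned}
\end{equation}

\begin{prop}\label{prop.three}
$I(3)<I(4)$.
\end{prop}
\begin{proof}
The sine is negative on the open intervals of length $\pi$ centered at the
points $c=(4k+3)\pi/2$, where $k$ is a non-negative integer. Averaging the
integrand at $c+u$ and $c-u$ yields
$$
\int_{c-\pi/2}^{c+\pi/2}\left|\frac{\sin t}t\right|^3dt
=\frac1{c^3}\int_{-\pi/2}^{\pi/2}\frac{1+3w}{(1-w)^3}\cos^3u\,du,
$$
where $w=u^2/c^2$ belongs to $[0,1/9]$. On that interval, the convex function
$(1+3w)/(1-w)^3$ is at most $1+8.1w$. Moreover,
$$
\int_{-\pi/2}^{\pi/2}\cos^3u\,du=\frac43,\qquad
\int_{-\pi/2}^{\pi/2}u^2\cos^3u\,du=\frac{\pi^2}3-\frac{80}{27}<0.327.
$$
As $c^2>22.2$, the integral over the considered interval is less than
$1.453/c^3$. Again by convexity,
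$$
\sum_{k=0}^{+\infty}\frac1{(4k+3)^3}
\leq\frac1{3^3}+\frac1{7^3}+\frac1{11^3}
+\int_{5/2}^{+\infty}\frac{dx}{(4x+3)^3}<0.04145.
$$
Consequently,
$$
\frac{I(3)}{\sqrt3}<\frac{3\pi}8+2\times1.453\times\frac8{\pi^3}\times0.04145
<1.20918,
$$
whereas $I(4)/\sqrt3=2\pi/(3\sqrt3)$ is greater than $1.20919$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
By Lemma \ref{lem.laplace}, $I''(p)$ has the same sign as
$$
J(p)=\int_0^{+\infty}e^{-p(s-s_1)}K(s)ds.
$$
When $s<s_1$, the exponential increases with $p$ and $K(s)$ is negative by
Lemma \ref{lem.negative}. When $s>s_1$, the exponential decreases with $p$ and
$K(s)$ is almost everywhere positive by Lemma \ref{lem.positive}. Hence $J$ is
strictly decreasing on $(1,+\infty)$.

The integral of $|\sin(t)/t|$ diverges, so $I(p)$ tends to $+\infty$ when $p$
goes to $1$, by monotone convergence. Therefore $I$ is not concave, and $I''$
is positive somewhere. By (\ref{eq.values}), $I(4)+I(8)<2I(6)$, so $I''$ is
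negative somewhere in $(4,8)$. It follows that $I''$ has a unique zero $p_2$,
that $p_2<8$, and that (ii) holds.

The function $I'$ is then strictly decreasing on $[p_2,+\infty)$. If it were
non-positive at a point of that interval, $I$ would tend to $-\infty$, which
is impossible. Hence $I'$ is positive on $[p_2,+\infty)$. On $(1,p_2]$, the
function $I'$ is strictly increasing, and it takes negative values because $I$
tends to $+\infty$ at $1$. Thus $I'$ has a unique zero $p_1$, this zero is
less than $p_2$, and (i) holds. Finally, $p_1>2$ because $I(2)>I(4)$, and
$p_1<4$ by Proposition \ref{prop.three}.
\end{proof}

\section{Central sections of the hypercube}\label{sec.6}

Denote by $T_q$ the tangent to $I$ at $q$, that is,
$$
T_q(p)=I(q)+I'(q)(p-q).
$$

\begin{lem}\label{lem.tangent}
If $q\geq8$, $p\geq3$, and $p\neq q$, then $I(p)<T_q(p)$.
\end{lem}
\begin{proof}
Since $q>p_2$, the claim follows from strict concavity when $p\geq p_2$. If
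$p_2>3$, then $I-T_q$ is convex on $[3,p_2]$ and negative at $p_2$. It is
therefore enough to show that $I(3)<T_q(3)$. The derivative of $T_q(3)$ with
respect to $q$ is $(3-q)I''(q)$, which is positive, so it can be assumed that
$q=8$.

Denote $\sigma=(I(8)-I(6))/2$. By the mean value theorem and
(\ref{eq.values}), $I'$ is equal to $\sigma$ at a point of $(6,8)$ and greater
than $\sigma$ at a point of $(4,6)$. According to Theorem \ref{thm.1}, $I'$
first increases and then decreases. Hence $I'(8)\leq\sigma$ and
$$
T_8(3)\geq I(8)-5\sigma=\frac{5I(6)-3I(8)}2>2.095>I(4).
$$
The result then follows from Proposition \ref{prop.three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
By symmetry, one can assume that $a_1,\ldots,a_k$ are positive and that the
other coordinates of $a$ vanish. Note that $k\geq3$. According to P\'olya's
formula \cite{Ball,Polya},
\begin{equation}\label{eq.polya}
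V(a)=\frac2\pi\int_0^{+\infty}\prod_{i=1}^k\frac{\sin(a_it)}{a_it}\,dt.
\end{equation}
The numbers $q_i=1/a_i^2$ are at least $3$ and their inverses sum to $1$. As
in \cite{Ball}, H\"older's inequality with these exponents gives
$$
\frac\pi2V(a)\leq\prod_{i=1}^kI(q_i)^{a_i^2}.
$$
By the inequality of arithmetic and geometric means and Lemma
\ref{lem.tangent},
$$
\prod_{i=1}^kI(q_i)^{a_i^2}\leq\sum_{i=1}^ka_i^2I(q_i)
\leq\sum_{i=1}^ka_i^2T_n(q_i)=I(n)-(n-k)I'(n).
$$
Since $I'(n)$ is positive, this proves the inequality. By Lemma
\ref{lem.tangent}, equality requires every $q_i$ to be equal to $n$, and then
$k=n$. Conversely, if $n$ is even and all the coordinates of $a$ are equal to
$1/\sqrt n$, then the integral in (\ref{eq.polya}) is exactly $I(n)$.
\end{proof}

\begin{rem}
When $n$ is odd, the bound of Theorem \ref{thm.2} is not attained, but it
exceeds the volume of the section orthogonal to a diagonal by at most
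$$
\frac{4\sqrt n}\pi\int_\pi^{+\infty}\frac{dt}{t^n}=\frac{4\sqrt n}{(n-1)\pi^n}.
$$
The constant $1/\sqrt3$ cannot be replaced with $1/\sqrt2$. Indeed, $V(a)$ is
equal to $\sqrt2$ when two coordinates of $a$ are equal to $1/\sqrt2$, while
$2I(n)/\pi$ is less than $\sqrt{6/\pi}$ for every $n\geq4$ by Theorem
\ref{thm.1}.
\end{rem}

\end{document}
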